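# Exact interference of ultracold bosons released from a trap with an immersed ionic impurity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a one-dimensional Bose gas that is split by a static ion and then released into a waveguide. For any atom number $N$, any contact repulsion $g$ and any transparency of the ion, we derive an exact expression for the interference fringes in the long-time density. It is a finite sum over the number of atoms exchanged between the two sides. For the ground state with an impenetrable ion, we prove that the fringes vanish for every even $N$ and survive for every odd $N$, where they are the real part of the square of a one-atom amplitude. The parity signal, known from the hard-core limit and from few-atom simulations, therefore exists at every repulsion. We further obtain a sharp bound on its height that does not depend on $N$. For an impenetrable zero-range ion we find the whole profile in closed form.

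## I. Introduction

A single ion is a well-localized and controllable impurity for an ultracold gas [1]. In one dimension it cuts the cloud into two weakly coupled parts [2], and their mutual coherence can be probed by letting them expand into each other.

Schurer, Schmelcher and Negretti [3] simulated this system from weak to strong repulsion. In the strongly interacting regime they found fringes for $N=5$ and none for $N=4$. They proposed to read off the parity of the atom number in this way.

Even-odd effects had been seen before in split traps. Goold and Busch [4] computed the expansion of a Tonks-Girardeau (TG) gas. Lelas, Jukić and Buljan [5] proved, in the hard-core limit, that an infinite barrier removes the left-right coherence for even $N$. At finite $g$ there are few-atom calculations of static correlations [6,7] and a study of the dipole mode [8].

For the expansion itself, the long-time density is known to equal the distribution of Bethe rapidities [9,10], which has been measured [11]. The local density approximation to this distribution [10] contains no fringes. Inverse scattering does give fringes [12,13], but only for the Gross-Pitaevskii equation, which cannot distinguish even from odd $N$. To our knowledge, no expression for the fringes is available at finite $g$ and arbitrary $N$.

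The aim of this work is to derive one and to settle the parity effect with it. That clouds with sharp atom numbers give no mean fringes is the expected part of the answer. The new content is the exact form of all the coherent terms, the proof that they survive for odd $N$, and the determination of their size.

The paper is organized as follows. Section II introduces the system and the method. Section III treats, in this order, an arbitrary ion, an impenetrable ion, the height of the fringes and a solvable example. Section IV concludes, and three appendices contain the remaining proofs.

## II. Hamiltonian and analytical approach

### A. Many-body atom-ion system

In the units of Ref. [3], the Hamiltonian is

$$
H=\sum_{j=1}^N\left[-\partial_j^2+V(z_j)+\beta\,\delta(z_j)\right]+g\sum_{i<j}\delta(z_i-z_j). \tag{1}
$$

We set $c=g/2$, with $0<c<\infty$. The potential $V$ contains the trap and the ion. We require only that it be even and locally bounded, with $V\to\infty$ at infinity.

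The model of Ref. [3] is a case with $\beta=0$. The limit $\beta\to\infty$ describes an impenetrable ion. It imposes exactly the node at $z=0$ that Ref. [3] approximates by a tall Gaussian core.

At $t=0$ both $V$ and $\beta$ are switched off, while $g$ stays on. Our observable is the long-time profile of the density $n(z,t)$,

$$
P(k)=\lim_{t\to\infty}2t\,n(2tk,t),\qquad \int P\,dk=N. \tag{2}
$$

### B. Methodology

We normalize wave functions on the sector $W_N=\{z_1<\dots<z_N\}$ and extend them by zero. We write $\tilde\Psi(k)=\int e^{-ik\cdot z}\Psi\,d^Nz$ and $[dk]=d^Nk/(2\pi)^N$. For lists of rapidities, let

$$
D(k)=\prod_{a<b}\Big(1+\frac{ic}{k_b-k_a}\Big),\qquad
d(A,B)=\prod_{\xi\in A,\ \eta\in B}\Big(1+\frac{ic}{\eta-\xi}\Big).
$$

For real arguments, $\overline{d(A,B)}=d(B,A)$. The Bethe transform and its measure are

$$
F_\Psi(k)=\sum_{\sigma\in S_N}D(k_\sigma)\tilde\Psi(k_\sigma),\qquad
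d\mu_N(k)=\frac{[dk]}{N!\,|D(k)|^2}, \tag{3}
$$

where $k_\sigma=(k_{\sigma(1)},\dots,k_{\sigma(N)})$.

Call a pair $a<b$ *inverted* if $b$ precedes $a$ in the list $\sigma(1),\dots,\sigma(N)$. Then

$$
\frac{F_\Psi(k)}{D(k)}=\sum_\sigma\ \prod_{a<b\ \text{inverted}}S(k_a-k_b)\ \tilde\Psi(k_\sigma),\qquad S(k)=\frac{k+ic}{k-ic}. \tag{4}
$$

Our input is the exact propagator of Tracy and Widom [14]. For $z\in W_N$,

$$
\Psi(z,t)=\int[dk]\;e^{ik\cdot z-it|k|^2}\,\frac{F_\Psi(k)}{D(k)}. \tag{5}
$$

For symmetric $G$, averaging over permutations of $k$ gives

$$
\int[dk]\;\overline{\tilde\Phi}\;\frac{G}{D}=\int d\mu_N\,\overline{F_\Phi}\,G. \tag{6}
$$

Equation (5) at $t=0$ thus implies $\langle\Phi|\Psi\rangle=\int d\mu_N\overline{F_\Phi}F_\Psi$.

The right side of Eq. (5) is a free evolution of a square-integrable function, and $W_N$ is a cone. The far-field theorem for free evolution [15] therefore shows that the limit (2) exists in $L^1$. As in Ref. [9], it equals $P_{\Psi\Psi}$, where

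$$
P_{\Phi\Psi}(k)=\int d\mu_N(\lambda)\,\overline{F_\Phi(\lambda)}F_\Psi(\lambda)\sum_a\delta(k-\lambda_a),\qquad
\|P_{\Phi\Psi}\|_1\le N\|\Phi\|\|\Psi\|. \tag{7}
$$

### C. One-way motion

Consider $Q_{\Phi\Psi}(s)=\int e^{-isk}P_{\Phi\Psi}\,dk$ for $s\ge0$. By Eqs. (4) and (6), it is a sum over a permutation $\sigma$ and a *marked* label $\ell$, which carries the factor $e^{-isk_\ell}$. In each term we insert

$$
S(k)=1-2c\int_0^\infty e^{-cu}e^{-iku}\,du
$$

and integrate over the rapidities. The term becomes an integral of $\overline{\Phi(x)}\Psi(y)$, with $x,y\in W_N$ and

$$
x_a=y^{(a)}+s\,\delta_{a\ell}+\sum_{b>a}u_{ab}-\sum_{b<a}u_{ba},\qquad y^{(a)}=y_{\sigma^{-1}(a)}. \tag{8}
$$

Here $u_{ab}\ge0$, and $u_{ab}=0$ unless the pair is inverted, that is, unless $y^{(b)}<y^{(a)}$. We picture line $a$ as running from $y^{(a)}$ to $x_a$. The next observation extends the support argument of Ref. [14] to a marked line.

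**Lemma.** (i) No line moves to the left. (ii) If some line crosses the origin, then the marked line crosses it.

*Proof.* (i) Suppose that $a$ is the smallest label with $x_a<y^{(a)}$. By Eq. (8), $u_{ba}>0$ for some $b<a$. Hence $x_b<x_a<y^{(a)}<y^{(b)}$, which contradicts the choice of $a$.

(ii) Let $a$ be the largest label with $y^{(a)}<0<x_a$. If $a\ne\ell$, then $u_{ab}>0$ for some $b>a$. Hence $y^{(b)}<y^{(a)}<0<x_a<x_b$, again a contradiction. ∎

## III. Results

### A. Ion of arbitrary transparency

Decompose the initial state as $\Psi=\sum_p\Psi_p$, where $\Psi_p$ has $p$ atoms to the left of the ion. Let $F_p(\lambda|\nu)$ be the transform (3), applied separately to the left and to the right coordinates of $\Psi_p$.

The left part, released alone, would give the profile

$$
P_L(k)=\sum_p\int d\mu_p(\lambda)\,d\mu_{N-p}(\nu)\,|F_p(\lambda|\nu)|^2\sum_a\delta(k-\lambda_a).
$$

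We define $P_R$ in the same way, with $\nu_a$ in place of $\lambda_a$. Finally, let $k^{(m)}=(k,\,k+ic,\dots,k+i(m-1)c)$.

**Result 1.** For every state and every $g>0$,

$$
P(k)=P_L(k)+P_R(k)+\frac1\pi\,\mathrm{Re}\sum_{m=1}^{N}\sum_{p=0}^{N-m}I_{p,m}(k), \tag{9}
$$

where, with $q=N-p-m$,

$$
\begin{aligned}
I_{p,m}(k)=\frac{(-c)^{m-1}}{m}\int d\mu_p(\lambda)\,d\mu_q(\nu)&\prod_{\xi\in\lambda\cup\nu}\frac{k-\xi}{k-\xi+imc}\\
&\times F_{p+m}\big(\lambda,k^{(m)}\big|\nu\big)\;\overline{F_p\big(\lambda\big|\overline{k^{(m)}},\nu\big)}.
\end{aligned} \tag{10}
$$

Equation (10) holds literally for smooth states with compact support away from the origin and from the walls of $W_N$. It extends to all states by continuity in $L^1$, through Eq. (7). For $m=1$ it holds literally for all states and almost every $k$.

*Proof.* Take a state from this dense class. Its transforms are entire, since each is an antisymmetric entire function divided by a Vandermonde determinant. They obey Paley-Wiener bounds. In particular, they decay rapidly when left rapidities move into the upper half plane or right rapidities into the lower one.

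Let $Q(s)$ be the function of Sec. II C for the initial state $\Psi_{p+m}$ and the final state $\Psi_p$. For $s\ge0$ and $m<0$ it vanishes by part (i) of the Lemma. Because $Q_{\Phi\Psi}(-s)=\overline{Q_{\Psi\Phi}(s)}$, it also vanishes for $s\le0$ and $m\ge1$. It remains to compute it for $s\ge0$ and $m\ge0$.

*Step 1: factorization.* The lines $1,\dots,p$ end on the left, so they also start there. Call their rapidities $\lambda$. Among the remaining lines, a subset $C$ of size $m$ starts on the left and has rapidities $\eta$. The other $q$ lines start on the right and have rapidities $\nu$.

By part (ii) of the Lemma, for $m\ge1$ the sum over marks can be restricted to $E_s=\sum_a e^{-is\eta_a}$. For $m=0$ we keep the full sum $E_s=\sum_ae^{-isk_a}$.

Summing over all $\sigma$ with a given $C$ yields

$$
\sum_\sigma D(k_\sigma)\tilde\Psi_{p+m}(k_\sigma)=d(\lambda,\nu)\,d(\eta,\nu)\,F_{p+m}(\lambda,\eta|\nu).
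$$

The denominator factorizes as

$$
D(k)=D(\lambda)\,D(k_{p+1},\dots,k_N)\,d(\lambda,\eta)\,d(\lambda,\nu).
$$

After the sum over $C$, we can apply Eq. (6) separately to $\lambda$ and to $(k_{p+1},\dots,k_N)$. The $\binom{m+q}{m}$ choices of $C$ then contribute equally. Since

$$
\binom{m+q}{m}\,d\mu_{m+q}=\frac{d\mu_m(\eta)\,d\mu_q(\nu)}{|d(\eta,\nu)|^2},
$$

we arrive at

$$
Q(s)=\int d\mu_p\,d\mu_q\,d\mu_m\;E_s\,h(\eta),\qquad
h(\eta)=\frac{F_{p+m}(\lambda,\eta|\nu)\,\overline{F_p(\lambda|\bar\eta,\nu)}}{d(\lambda\cup\nu,\eta)}. \tag{11}
$$

For $m=0$, the sum of these terms over $p$ is the Fourier transform of $P_L+P_R$.

*Step 2: the transferred atoms.* Let $m\ge1$. The factor $1/d(\lambda\cup\nu,\eta)$ is a product of terms $(\eta_a-\xi)/(\eta_a-\xi+ic)$. Hence $h$ is symmetric, analytic and rapidly decaying for $\mathrm{Im}\,\eta_a\ge0$. By symmetry we may replace $E_s$ with $m\,e^{-is\eta_1}$.

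Now use Cauchy's determinant, as is customary for string states of the delta gas [16]:

$$
\frac1{|D(\eta)|^2}=\det\Big[\frac{c}{c+i(\eta_a-\eta_b)}\Big].
$$

Expand it in permutations. Suppose that a permutation has a cycle that avoids the label 1. Shifting all variables of that cycle together towards $+i\infty$ leaves the Cauchy factors unchanged and sends $h$ to zero. Such terms vanish.

The $(m-1)!$ full cycles contribute equally, each with sign $(-1)^{m-1}$. Together with the factors $m$ and $1/m!$, they leave the single term

$$
(-1)^{m-1}\int[d\eta]\;e^{-is\eta_1}\,h(\eta)\prod_{a=1}^m\frac{c}{c+i(\eta_{a+1}-\eta_a)},\qquad \eta_{m+1}=\eta_1.
$$

Close the contours of $\eta_2,\dots,\eta_m$ in the upper half plane, in this order. Each meets exactly one pole, at $\eta_{a+1}=\eta_a+ic$, and gives a factor $c$. The last Cauchy factor becomes $1/m$, and $1/d$ telescopes to the product in Eq. (10). Thus, for $s\ge0$,

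$$
Q(s)=\int\frac{dk}{2\pi}\,e^{-isk}I_{p,m}(k).
$$

Since $I_{p,m}$ is analytic and decays in the upper half plane, the right side vanishes for $s\le0$, as does $Q$. Therefore $P_{\Psi_p\Psi_{p+m}}=I_{p,m}/2\pi$. Summation over $p$ and $m$ proves Eq. (9). ∎

Result 1 applies directly to the ground states of Ref. [3], at weak as well as strong coupling. By linearity it also covers mixed states. The term $I_{p,m}$ measures the coherence between configurations that differ by the transfer of $m$ atoms across the ion.

The coefficients have a classical counterpart. For the Gross-Pitaevskii equation, the profile is $(2\pi c)^{-1}\ln|a(k)|^2$, where $1/a$ is the Zakharov-Shabat transmission amplitude [12]. Two adjacent clouds have $a=a_La_R(1+c\,r_Lr_R)$, with suitably scaled reflection amplitudes $r_{L,R}$. Expanding the logarithm produces the same factors $(-c)^{m-1}/m$. Equation (9) is the exact quantum version of this expansion.

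### B. Impenetrable ion and atom number parity

Let $\Phi_n$ be the positive ground state of $n$ atoms on $z<0$ with a Dirichlet condition at the ion. Denote its mirror image by $\Phi_n^R$, its Bethe transform by $f_n$ and its profile (7) by $\varrho_n$.

Appendix A shows that, as $\beta\to\infty$, the ground state of Eq. (1) converges in norm to

$$
\begin{aligned}
&\Phi_M\Phi_M^R, && N=2M,\\
&\tfrac1{\sqrt2}\big(\Phi_{M+1}\Phi_M^R+\Phi_M\Phi_{M+1}^R\big), && N=2M+1.
\end{aligned} \tag{12}
$$

By Eq. (7), the profiles converge in $L^1$. We call their limits $P_N$ and introduce the one-atom amplitude

$$
\alpha_M(k)=\int d\mu_M(\lambda)\,\overline{f_M(\lambda)}\;\frac{f_{M+1}(\lambda,k)}{d(\lambda,k)}. \tag{13}
$$

**Result 2.** For every admissible $V$, every $g>0$ and every $M\ge0$, we have $P_{2M}=2\varrho_M$ and

$$
P_{2M+1}(k)-\frac{P_{2M}(k)+P_{2M+2}(k)}2=\frac{\mathrm{Re}\,\alpha_M(k)^2}{2\pi}. \tag{14}
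$$

The right side integrates to zero and does not vanish identically.

*Proof.* Since $\Phi_n$ is real, Eq. (3) gives $f_n(-k)=\overline{f_n(k)}$. It also shows that $\Phi_n^R$ has the transform $\overline{f_n}$. Both halves thus have the same even profile $\varrho_n$.

For even $N$, the state (12) has a single component $\Psi_p$, so no interference term occurs. For odd $N$, we have $P_L+P_R=\varrho_M+\varrho_{M+1}$, and only $I_{M,1}$ occurs. Its integrals over $\lambda$ and $\nu$ factorize, and each gives $\alpha_M$. Hence $I_{M,1}=\alpha_M^2/2$, which proves Eq. (14). The left side of Eq. (14) integrates to zero by normalization.

By Eqs. (4) and (6),

$$
\alpha_M(k)=\int[d\lambda]\;\overline{\tilde\Phi_M(\lambda)}\;\frac{f_{M+1}(\lambda,k)}{D(\lambda,k)}=\int_{-\infty}^0e^{-iky}\,w(y)\,dy \tag{15}
$$

for some $w\in L^2$. The support lies in $y\le0$ for two reasons: $\Phi_{M+1}$ lives there, and $k$ enters the scattering factors only through $S(\lambda_a-k)$, which shifts $y$ to the left.

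The inverse Fourier transform of $\alpha_M^2$ is the continuous function $w*w$, supported in $y\le0$. That of $\overline{\alpha_M^2}$ is supported in $y\ge0$. So $\mathrm{Re}\,\alpha_M^2\equiv0$ would force $\alpha_M\equiv0$. Appendix B shows that $w\ne0$. ∎

Equation (14) isolates the parity signal as a combination of three measurable profiles. For free bosons, $\alpha_M$ is $\sqrt{M+1}$ times the Fourier transform of the lowest half-line orbital. In the TG limit it is, up to a sign, the transform of the highest occupied orbital, in line with Ref. [4].

### C. Height of the fringes

The two limits just mentioned differ by a factor of order $N$ in the fringe term. We now show that any repulsion prevents this growth.

Suppose that the detector averages over $k$ with a Lorentzian of half width $Y$. By Eq. (15) and Poisson's formula, the averaged fringe term is exactly $\mathrm{Re}\,\alpha_M(k+iY)^2/2\pi$.

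**Result 3.** For any normalized states $\Phi_M$ and $\Phi_{M+1}$ on the left half line,

$$
|\alpha_M(k+iY)|^2\le\frac1{\min(c,2Y)}. \tag{16}
$$

For every $c$ and $Y$, this is the best bound that is independent of $M$ and of the states.

*Proof.* Put $\zeta=k+iY$ and $\phi(\xi)=1/[Y+i(k-\xi)]$. Every function $A$ in the Hardy space of the upper half plane satisfies

$$
\int\frac{d\xi}{2\pi}\,\overline{\phi(\xi)}\,A(\xi)=A(\zeta).
$$

In particular, $\int|\phi|^2d\xi/2\pi=1/(2Y)$.

Let $\xi_{\hat a}$ be the list $\xi_1,\dots,\xi_{M+1}$ without $\xi_a$, and define the symmetric function

$$
G(\xi)=\sum_a\phi(\xi_a)\,d(\xi_{\hat a},\xi_a)\,f_M(\xi_{\hat a}).
$$

This is the action of a Zamolodchikov-Faddeev creation operator [17] on $f_M$. The measures obey

$$
(n+1)\,d\mu_{n+1}(\lambda,\xi)=\frac{d\mu_n(\lambda)\,d\xi}{2\pi\,|d(\lambda,\xi)|^2},
$$

so that $\int d\mu_{M+1}\overline G f_{M+1}=\alpha_M(\zeta)$. Hence $|\alpha_M(\zeta)|^2\le\|G\|^2$.

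Next set $A_\lambda(\xi)=f_M(\lambda,\xi)/d(\lambda,\xi)$, where $\lambda$ now has $M-1$ entries. This is a Hardy function of $\xi$, for the reason given after Eq. (15). Separating equal and unequal labels in $|G|^2$, we find

$$
\begin{aligned}
\|G\|^2&=\frac1{2Y}+\int d\mu_{M-1}\iint\frac{d\xi\,d\xi'}{(2\pi)^2}\,\overline{\phi(\xi)}\phi(\xi')\,S(\xi'-\xi)\,\overline{A_\lambda(\xi')}A_\lambda(\xi)\\
&=\frac1{2Y}+\frac{2Y-c}{2Y+c}\int d\mu_{M-1}\,|A_\lambda(\zeta)|^2.
\end{aligned}
$$

The integral is absent for $M=0$. In the second line, the two integrations set $\xi=\zeta$ and $\xi'=\bar\zeta$. This is allowed because $S(\xi'-\xi)$ is bounded and analytic for $\mathrm{Im}\,\xi\ge0\ge\mathrm{Im}\,\xi'$.

For $Y\le c/2$ the last term is not positive, which gives Eq. (16). For $Y>c/2$, the value $\alpha_M(\zeta)$ is a Poisson average of values on the line $Y=c/2$, where $|\alpha_M|^2\le1/c$. Sharpness is shown in Sec. III D. ∎

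At a resolution $Y\le c/2$, the parity fringes of an arbitrarily large cloud are therefore no higher than those that a single atom can produce.

### D. Zero-range ion

For equal quantum defect parameters $\varphi_e=\varphi_o=\varphi$ [3], the ion transmits no atoms. If the scattering length $1/\kappa=-R^*\cot\varphi$ is positive and much larger than $R^*$, the ion can be modeled by the boundary condition $\partial_{|z|}\Psi=-\kappa\Psi$ at $z=0^\pm$.

We omit the trap and put $\kappa_j=\kappa-cj$. For $\kappa_{n-1}>0$, the ion binds $n$ atoms on one side in the state

$$
\Phi_n(y)=\mathcal N_n\exp\Big(\sum_{j=1}^n\kappa_{n-j}\,y_j\Big),\qquad y_1<\dots<y_n<0. \tag{17}
$$

This is the repulsive counterpart of Kardar's wall-bound state [18]. It satisfies the condition at the ion and the contact condition $(\partial_{j+1}-\partial_j)\Phi_n=c\,\Phi_n$.

We form the states (12) from these functions. The derivation of Eq. (14) is unchanged, and Appendix C evaluates the integrals.

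**Result 4.** For $\kappa_M>0$ and $n\le M+1$,

$$
\varrho_n(k)=\frac1\pi\sum_{j=0}^{n-1}\frac{\kappa_j}{\kappa_j^2+k^2},\qquad
\alpha_M(k)=\frac{\sqrt{Z_M}}{\kappa-ik}, \tag{18}
$$

where

$$
Z_M=2(M+1)\,\kappa_M\,\frac{2\kappa_M+(M+1)c}{2\kappa_M+c}.
$$

Consequently,

$$
P_{2M}=2\varrho_M,\qquad
P_{2M+1}=\varrho_M+\varrho_{M+1}+\frac{Z_M}{2\pi}\,\frac{\kappa^2-k^2}{(\kappa^2+k^2)^2}. \tag{19}
$$

The odd state has a bright central fringe. Its shape does not depend on $N$ or $g$, which enter only through $Z_M$. For $M=0$, Eq. (19) reduces to $2\kappa^3/[\pi(\kappa^2+k^2)^2]$, the momentum distribution of $\sqrt\kappa\,e^{-\kappa|z|}$, as it must.

Let $\mathcal V$ be the ratio of the fringe term to the incoherent background at $k=0$. For $c\to0$ it tends to $(M+1)/(2M+1)$. For $M\to\infty$ at fixed $x=cM/\kappa\in(0,1)$,

$$
\mathcal V\to\frac{x(2-x)}{4\ln[1/(1-x)]}. \tag{20}
$$

In this regime the parity of an arbitrarily large atom number changes the profile by a finite fraction.

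The example also proves that Eq. (16) is sharp. The choice $M=0$, $\kappa=Y$ gives $\alpha_0(iY)^2=1/(2Y)$. The choice $\kappa_M=c\sqrt M$ gives $\alpha_M(iY)^2\to1/c$ as $M\to\infty$.

## IV. Conclusions and outlook

We have obtained the long-time interference pattern of a Bose gas split by a static ion, for all atom numbers and all repulsive couplings. For an impenetrable ion, this turns the numerical comparison of four and five atoms in Ref. [3] into a theorem. It also shows that the parity signal does not require strong interactions. Repulsion instead limits its height, as Eq. (16) shows.

The results concern the limit $t\to\infty$. Result 2 takes $\beta\to\infty$ at fixed $N$, and we have not estimated the rate of convergence. At finite transparency the left atom number fluctuates, so even $N$ can show fringes too, as in the weak-coupling data of Ref. [3]. These fringes are given by Result 1, which needs the initial state as input. Finite expansion times and a moving ion remain open.

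## Appendix A: Ground state with an impenetrable ion

Let $E_n$ be the energy of $\Phi_n$, with $E_0=0$. We first show that

$$
E_{n+1}+E_{n-1}>2E_n. \tag{A1}
$$

The argument follows the Perron-Frobenius strategy of Refs. [19,20].

Place $2n$ bosons with two internal states $\uparrow,\downarrow$ on the half line, and let only like atoms interact. The sector with populations $(p,q)$ has lowest energy $E_p+E_q$. Introduce the basis

$$
|0\rangle=\frac{|\!\uparrow\rangle+|\!\downarrow\rangle}{\sqrt2},\qquad |1\rangle=\frac{|\!\uparrow\rangle-|\!\downarrow\rangle}{i\sqrt2}.
$$

At contact, the internal state of a pair is symmetric. The interaction there equals $g\,\delta(z_i-z_j)(1-|T\rangle\langle T|)$, with

$$
|T\rangle=\frac{|\!\uparrow\downarrow\rangle+|\!\downarrow\uparrow\rangle}{\sqrt2}=\frac{|00\rangle+|11\rangle}{\sqrt2}.
$$

Its off-diagonal elements are negative in the new basis. Replacing all components of a state by their moduli therefore does not raise the energy.

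Restrict to states with an even number of atoms in $|1\rangle$. These are the states that are invariant under the global exchange $\uparrow\leftrightarrow\downarrow$. Each component of a nonnegative ground state solves a scalar Schrödinger equation with a nonnegative source, which comes from the flips $00\leftrightarrow11$. Each component is thus strictly positive or zero. The flips and Bose symmetry connect all components in this class, so all are positive. It follows that the ground state of the class is unique.

This ground state overlaps with $|T\rangle^{\otimes n}$ times a positive spatial function, which lies in the sector $(n,n)$. The projector on that sector commutes with the Hamiltonian and preserves the class. By uniqueness, the ground state lies in $(n,n)$, so its energy is at least $2E_n$.

The class also contains the symmetric combination of the lowest states of $(n+1,n-1)$ and $(n-1,n+1)$. This combination is orthogonal to the ground state and so has strictly higher energy. This proves Eq. (A1).

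Now let $\beta\to\infty$. The ground states of Eq. (1) are positive, mirror symmetric and bounded in energy. Since $V\to\infty$, they have limit points in norm. Each limit point vanishes at $z_j=0$ and minimizes the energy under this constraint. It is therefore a combination of the states $\Phi_p\Phi^R_{N-p}$ for which $E_p+E_{N-p}$ is minimal. Equation (A1) leaves only the balanced values of $p$. Positivity and mirror symmetry fix the coefficients, which gives Eq. (12).

## Appendix B: The one-atom amplitude does not vanish

For $M=0$ we have $w=\Phi_1$, so let $M\ge1$. Insert Eq. (4) into Eq. (15). By Eq. (5) at $t=0$, the permutations that keep $k$ in the last position contribute

$$
w_0(y)=\int\Phi_M(x)\,\Phi_{M+1}(x,y)\,d^Mx.
$$

The integrand is nonnegative. Let $x$ lie in a fixed small box inside the open sector, away from the origin. There the Hopf boundary lemma gives $\Phi_{M+1}(x,y)\ge C|y|$ for small $|y|$. Hence

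$$
\|w_0\|_{L^2(-\epsilon,0)}\ge C'\epsilon^{3/2},\qquad C'>0.
$$

In every other permutation, $k$ is conjugate to a coordinate $y_j$ with $j\le M$. The scattering factors shift this coordinate only to the left. On the interval $(-\epsilon,0)$, such a term therefore involves only the part of $\Phi_{M+1}$ with $y_M>-\epsilon$. Since $|S|=1$,

$$
\|w-w_0\|_{L^2(-\epsilon,0)}\le(M+1)!\;\big\|\mathbf 1_{\{y_M>-\epsilon\}}\Phi_{M+1}\big\|.
$$

On the right, two atoms lie within $\epsilon$ of the ion. The interaction is repulsive and $V$ is bounded below. The Feynman-Kac formula thus bounds the symmetric extension of $\Phi_{M+1}$ pointwise by a constant times $K^{\otimes(M+1)}\Phi_{M+1}$. Here $K$ is the Dirichlet heat kernel of the half line at unit time,

$$
K(y,y')=(4\pi)^{-1/2}e^{-(y-y')^2/4}\big(1-e^{-yy'}\big).
$$

Using $1-e^{-yy'}\le yy'$, the Hilbert-Schmidt norm of $\mathbf 1_{(-\epsilon,0)}K$ is $O(\epsilon^{3/2})$. Two such factors give $\|w-w_0\|_{L^2(-\epsilon,0)}=O(\epsilon^3)$. For small $\epsilon$ this is less than the norm of $w_0$, so $w\neq0$.

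## Appendix C: Integrals for the zero-range ion

*Transform.* Put $\gamma=\kappa_{n-1}$ and $v_j=\gamma-ik_j$. Successive integration of Eq. (17) gives

$$
\mathcal N_n^2=n!\prod_{r=0}^{n-1}(2\gamma+cr),\qquad
\tilde\Phi_n=\mathcal N_n\prod_{r=1}^n\Big[v_1+\dots+v_r+\frac{c\,r(r-1)}2\Big]^{-1}.
$$

The Bethe transform is then

$$
f_n(k)=\mathcal N_n\prod_{j=1}^n\frac1{\gamma-ik_j}. \tag{C1}
$$

This is the symmetrization identity of Imamura and Sasamoto [21]. It follows by induction on the last entry of $\sigma$, using

$$
\sum_av_a\prod_{j\ne a}\Big(1+\frac c{v_a-v_j}\Big)=\sum_av_a+\frac{c\,n(n-1)}2.
$$

The latter is the residue theorem for the function $v\prod_j[1+c/(v-v_j)]$.

*Contour rule.* We have $\sum_\sigma D(k_\sigma)=n!$, because the numerator of this sum is an antisymmetric polynomial of minimal degree. For symmetric $G$ it follows that

$$
\int d\mu_n\,G=\frac1{n!}\int[dk]\,\frac GD,\qquad \frac1D=\prod_{a<b}\frac{k_b-k_a}{k_b-k_a+ic}.
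$$

Suppose that the integrand contains $\prod_j(\gamma-ik_j)^{-1}$, and that its other factors are analytic and decay for $\mathrm{Im}\,k_1<0$. Closing the $k_1$ contour below picks up only $k_1=-i\gamma$. The factors of $1/D$ that contain $k_1$ then turn each remaining $(\gamma-ik_j)^{-1}$ into $(\gamma+c-ik_j)^{-1}$.

In the same way, closing the $k_n$ contour above on $\prod_j(\gamma'+ik_j)^{-1}$ sets $k_n=i\gamma'$ and replaces $\gamma'$ by $\gamma'+c$.

*Profile.* Take the term $\delta(k-k_a)$ in Eq. (7). Integrate $k_1,\dots,k_{a-1}$ below and $k_n,\dots,k_{a+1}$ above. These $n-1$ steps produce the factor $\prod_{r=0}^{n-2}(2\gamma+cr)^{-1}$. Therefore

$$
\varrho_n(k)=\frac1{2\pi}\sum_{a=1}^n\frac{2\gamma+c(n-1)}{[\gamma+c(a-1)-ik]\,[\gamma+c(n-a)+ik]}.
$$

Partial fractions give the first formula in Eq. (18).

*Amplitude.* Now put $\gamma=\kappa_M$. Inserting Eq. (C1) into Eq. (13) gives

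$$
\alpha_M(k)=\frac{\mathcal N_M\mathcal N_{M+1}}{\gamma-ik}\int d\mu_M(\lambda)\prod_{j=1}^M\frac{k-\lambda_j}{(k-\lambda_j+ic)(\gamma-i\lambda_j)(\gamma+c+i\lambda_j)}.
$$

Closing all contours below sets $\lambda_j=-i[\gamma+c(j-1)]$. The $k$-dependent factors in the product telescope to $(\gamma-ik)/(\kappa-ik)$. Hence

$$
\alpha_M(k)=\frac{\mathcal N_M\mathcal N_{M+1}}{M!\,\prod_{j=1}^M(2\gamma+cj)}\;\frac1{\kappa-ik}.
$$

Inserting the normalization constants shows that the square of the prefactor is $Z_M$.
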